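# A FINITELY GENERATED AMENABLE GROUP WITHOUT NON-DISCRETE LINEAR TOPOLOGIES

Claude

*Autonomous unpublished manuscript*

> We construct an infinite two-generator amenable group with an element $z\ne1$ that lies in the subgroup generated by five prescribed conjugates of any non-identity element. This group has no non-discrete Hausdorff group topology with a base of open subgroups at the identity, and it is discrete in every locally compact group containing it.
>
> *Key words:* topologization of groups, amenable groups, Dehn filling, cubulated groups.
>
> *MSC:* 20F65, 20F67, 22A05, 43A07.

## 1. Introduction

We write $x^g=g^{-1}xg$.

**Main theorem.** *There is an infinite amenable group $H=\langle a,b\rangle$ with a central element $z$ of order two such that*
$$z\in D(x):=\langle x,\ x^a,\ x^{a^2},\ x^b,\ x^{ab}\rangle\qquad\text{for every }x\in H\setminus\{1\}.\tag{1}$$
*Moreover, if $x\notin\langle z\rangle$, then every homomorphism from $D(x)$ to a group satisfying a nontrivial law kills $z$.*

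A group topology is *linear* (or *non-Archimedean*) if open subgroups form a base at the identity. By (1), every subgroup $U$ not containing $z$ has five conjugates with trivial intersection. Taking for $U$ an open subgroup, or the stabilizer of a point moved by $z$, gives the following.

**Corollary.** *There is an infinite finitely generated amenable group on which every Hausdorff linear topology is discrete. In each faithful action of this group on a set, some set of at most five points has trivial pointwise stabilizer.*

Markov asked whether every infinite group has a non-discrete Hausdorff group topology. Ol'shanskii [O80] obtained a countable counterexample from a group of Adyan [A71]. Klyachko and Trofimov [KT05] constructed a torsion-free one, and Klyachko, Ol'shanskii and Osin [KOO13] constructed one all of whose sections are non-topologizable. None of these groups is known to be amenable.

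The familiar sources of amenable groups give topologizable ones. Infinite countable locally finite groups are topologizable [Be95]. Infinite residually finite groups carry the profinite topology, and the simple amenable groups of [JM13] carry the topology defined by the stabilizers of finite subsets of the Cantor set. The last two topologies are linear. We know of no earlier infinite finitely generated amenable group without a non-discrete Hausdorff linear topology. If finite generation is dropped, the quasicyclic groups are examples, but they are dense in the circle. The group $H$ has no embeddings of that kind either.

**Theorem 1.** *Every injective homomorphism from $H$ to a Hausdorff locally compact group has discrete image.*

**Remark.** These results fall short of producing a countable amenable group that is non-topologizable outright. Formula (1) says that $H\setminus\{1\}$ is the union of the solution sets of the equations
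$$u(x,x^a,x^{a^2},x^b,x^{ab})=z,$$
where $u$ runs over all words in five letters. If finitely many words were enough, as one equation is in [KT05], then every Hausdorff group topology on $H$ would be discrete. Our construction gives no bound on the length of $u$.

The group $H$ is a direct limit of hyperbolic groups, and several ingredients are borrowed. Amenable limits of hyperbolic groups appear in [OOS09]. Making powers of elements equal to one central element is the idea of [A71] and [O80]. Making a quasiconvex subgroup finite by filling intersections of its conjugates is the method of Agol, Groves and Manning [AGM09], [Ag13, Appendix]. It can be repeated thanks to Wise's theorem [W21]; see [F26] for another construction based on that theorem. The new point is that we obtain almost invariant measures while keeping $F\cap F^a=1$ for *every* finite subgroup $F$ of the quotient by $\langle z\rangle$. This is done in Section 4.

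## 2. Dehn fillings of cubulated groups

A hyperbolic group is *cubulated* if it acts properly and cocompactly on a CAT(0) cube complex. A family $\mathcal P$ of subgroups of $G$ is *almost malnormal* if, for $P,P'\in\mathcal P$, the intersection $P^g\cap P'$ can be infinite only when $P=P'$ and $g\in P$.

Let $Q\le G$, and let $\tau\subseteq G/Q$ be finite and nonempty. We denote the pointwise stabilizer of $\tau$ by $G_\tau$ and its setwise stabilizer by $\operatorname{St}\tau$. The former has finite index in the latter. We call $\tau$ *large* if these groups are infinite.

**Lemma 1.** *Let $Q$ and $Q'$ be quasiconvex subgroups of a hyperbolic group $G$, and let $\mathcal P$ be a finite almost malnormal family of infinite quasiconvex subgroups.*

1. *The subgroup $Q\cap Q'$ is quasiconvex. Only finitely many double cosets $QgQ'$ have $Q\cap gQ'g^{-1}$ infinite. The large subsets of $G/Q$ have bounded size.*
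2. *The group $G$ is hyperbolic relative to $\mathcal P$, and $Q$ is relatively quasiconvex.*
3. *Every non-elementary subgroup of $G$ contains infinitely many elements $g$ of infinite order, no two of which have conjugate nontrivial powers, such that the maximal elementary subgroup containing $g$ is $T\times\langle g\rangle$ with $T$ finite.*
4. *If $G$ is cubulated, then so is $Q$, and the set $QQ'$ is closed in the profinite topology. In particular, $G$ is residually finite.*
5. *If $G$ is cubulated, there are finite-index subgroups $\dot P\trianglelefteq P$ $(P\in\mathcal P)$ with the following property. For any finite-index subgroups $N_P\trianglelefteq P$ contained in $\dot P$, the group $G/\langle\!\langle\bigcup N_P\rangle\!\rangle$ is hyperbolic and cubulated.*

**Proof.** For 1) see [GMRS98]; for 2), [Bo12, Theorem 7.11] and [Hr10]; for 3), [O93, Lemma 3.8]. Assertion 4) combines [SW15], [Ag13], [HW08] and [Mi06]. Assertion 5) is the malnormal special quotient theorem [W21, Theorem 12.2], [AGM16]. ∎

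For any subgroups $N_P\trianglelefteq P$, the quotient $G/\langle\!\langle\bigcup N_P\rangle\!\rangle$ is called a *filling* with *kernels* $N_P$. A sequence of fillings $\pi_n\colon G\to G_n$ is *long* if each non-identity element lies in a kernel for only finitely many $n$. We allow $\mathcal P=\varnothing$, in which case $G_n=G$.

Let $X$ be the cusped space of $(G,\mathcal P)$, that is, a Cayley graph with a combinatorial horoball attached to each coset of each $P\in\mathcal P$ [GM08]. The *depth* of a vertex is its distance from the Cayley graph. The cusped space of $G_n$ is $X_n=\ker\pi_n\backslash X$.

A quasiconvex subgroup $Q$ is *compatible* with the fillings if the kernels have finite index and every conjugate of $Q$ that meets some $P\in\mathcal P$ in an infinite subgroup contains the kernels $N_P$. In that case, let $Y\subseteq X$ be the union of $Q$ and all horoballs whose stabilizers have infinite intersection with $Q$. By Lemma 1, the set $Y$ has finitely many $Q$-orbits of vertices of each depth. Put $Q_n=\pi_n(Q)$. For $\omega=gQ$ put $Y_\omega=gY$, and for $\omega=gQ_n$ put $Y_\omega=g\pi_n(Y)$.

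**Lemma 2.** *For a long sequence of fillings, the following hold after finitely many terms are omitted.*

1. *The spaces $X$ and $X_n$ are $\delta$-hyperbolic for a common $\delta$. Each ball about $1$ in $X$ is mapped isometrically onto the corresponding ball in $X_n$ for all large $n$.*
2. *If $Q$ is compatible, then the sets $\pi_n(Y)$ are quasiconvex with a common constant, and $Q_n$ is quasiconvex in the hyperbolic group $G_n$. For each $g\notin Q$, we have $\pi_n(g)\notin Q_n$ for all large $n$.*

**Proof.** These facts go back to [Os07], [GM08] and [AGM09]. Versions allowing torsion are Theorem 2.1, Proposition 2.2, Lemma 3.7, Corollary 4.3, and Propositions 4.5 and 4.7 of [GM21]. The quasiconvexity is obtained there in the following form: a geodesic between points of $Q_n$ stays uniformly close to the image of a geodesic between points of $Q$. The latter stays close to $Y$. Adjoining the horoballs of $\pi_n(Y)$, which are uniformly quasiconvex and uniformly close to $Q_n$, preserves uniform quasiconvexity. ∎

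Below, "bounded" means bounded independently of $n$. By Lemma 2, a bounded sequence $u_n\in G_n$ has a subsequence of the form $\pi_n(u)$, and geodesics $[1,q_n]$ whose lengths tend to infinity subconverge to a geodesic ray in $X$.

**Lemma 3.** *Let $Q$ be compatible with a long sequence of fillings. Let $\tau_n\subseteq G_n/Q_n$ be finite nonempty sets such that the distances $d(1,Y_\omega)$, $\omega\in\tau_n$, are bounded. Then, along a subsequence, $\tau_n$ is the bijective image of a fixed finite set $\tau\subseteq G/Q$.*

*Suppose also that the distances $d(q_n,Y_\omega)$, $\omega\in\tau_n$, are bounded and that the geodesics $[1,q_n]$ converge to a ray with endpoint $\xi$. Then $\xi$ is a limit point of $G_\tau$. In particular, $\tau$ is large.*

**Proof.** There are finitely many $Q$-orbits of vertices of each depth in $Y$. Hence every $\omega\in\tau_n$ has a bounded representative, and the first assertion follows from Lemma 2.

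For the same reason, if a fixed vertex $v$ satisfies $\pi_n(v)\in\pi_n(Y)$ for infinitely many $n$, then $v\in Y$. Indeed, along a subsequence $\pi_n(v)=h_n\pi_n(y)$ with $y\in Y$ fixed and $h_n\in Q_n$ bounded. We may assume $h_n=\pi_n(h)$. Lemma 2 then gives $h\in Q$ and $v=hy$.

By this observation and quasiconvexity, the limit ray stays at bounded distance from each $Y_\omega$, $\omega\in\tau$. Suppose it visits infinitely many vertices $g_i$ of the Cayley graph. For each $\omega\in\tau$, the cosets $g_i^{-1}\omega$ range over a finite set, so we may assume that they do not depend on $i$. Then $g_ig_1^{-1}\in G_\tau$, and these elements converge to $\xi$.

Otherwise the ray descends into a single horoball. This horoball belongs to every $Y_\omega$, $\omega\in\tau$, so $G_\tau$ contains a finite-index subgroup of its stabilizer. Again $\xi$ is a limit point of $G_\tau$. ∎

For a large set $\tau\subseteq G_n/Q_n$, let $Z(\tau)$ be the union of the geodesic lines in $X_n$ joining limit points of $\operatorname{St}\tau$. This set is nonempty: an infinite subgroup of the hyperbolic group $G_n$ has an element of infinite order, which is loxodromic because the peripheral subgroups of $G_n$ are finite. The set $Z(\tau)$ is invariant under $\operatorname{St}\tau$ and uniformly quasiconvex. It lies in a uniformly bounded neighbourhood of each $Y_\omega$, $\omega\in\tau$, since its limit points are limit points of $Y_\omega$.

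## 3. Thin subgroups

From now on, $G$ is generated by two marked elements $a$ and $b$, and their images in quotients are denoted by the same letters.

We call a subgroup $P\le G$ *thin* if $P\cap P^c=1$ for every conjugate $c$ of $a$. Equivalently, $S\cap aSa^{-1}=1$ for every conjugate $S$ of $P$. We call $G$ *admissible* if it is a non-elementary cubulated hyperbolic group, $a\ne1$, and all finite subgroups of $G$ are thin. In an admissible group, no thin subgroup contains a conjugate of $a$. In particular, $a$ has infinite order.

In Lemmas 4 and 5, the group $G$ is admissible, $\mathcal P$ is a finite (possibly empty) almost malnormal family of infinite **thin** quasiconvex subgroups, and $\pi_n\colon G\to G_n$ is a long sequence of fillings as in assertion 5) of Lemma 1.

**Lemma 4.** *Suppose that subgroups $S_n\le G_n$ preserve nonempty uniformly quasiconvex sets $Z_n\subseteq X_n$ and that $I_n=S_n\cap aS_na^{-1}\ne1$. Then the distances $d(\langle a\rangle,Z_n)$ are bounded.*

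**Proof.** We may assume that $Z_n$ consists of vertices. Suppose that the distances tend to infinity along a subsequence. Translating by powers of $a$, we may assume that $d(\langle a\rangle,Z_n)=d(1,p_n)$ with $p_n\in Z_n$. We may also assume that $[1,p_n]$ converges to a ray with endpoint $\xi\in\partial X$.

The element $a$ is loxodromic on $X$, because it has infinite order and the members of $\mathcal P$ are thin. It does not fix $\xi$. Otherwise the ray would pass within a fixed distance of $a^j$ for arbitrarily large $|j|$, and some $a^j$ would be closer to $p_n$ than $1$ is. Thus $a\xi\ne\xi$, and the Gromov products $(p_n\,|\,ap_n)_1$ are bounded.

Let $q\in Z_n$ and $q'\in aZ_n$. As $p_n$ is a projection of $1$ to $Z_n$, the geodesic $[1,q]$ passes at bounded distance from $p_n$. Likewise, $[1,q']$ passes at bounded distance from $ap_n$. So $(q\,|\,q')_1$ is bounded, and for some constant $C$ and all large $n$,
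$$d(q,q')\ \ge\ d(q,p_n)+d(p_n,ap_n)+d(ap_n,q')-C .$$

An element $u\in I_n$ preserves both $Z_n$ and $aZ_n$. Taking $q=up_n$ and $q'=uap_n$, we see that $u$ moves $p_n$ and $ap_n$ by at most $C$. Hence it moves all points of $[p_n,ap_n]$ by a bounded amount. This geodesic passes at bounded distance from $1$, so the same holds for all points of $[1,p_n]$ and $a[1,p_n]$.

Consequently, along a subsequence, $I_n$ is the image of a fixed nontrivial finite subgroup $I\le G$ that fixes $\xi$ and $a\xi$. Both $I$ and $I^a$ therefore fix $\xi$. The stabilizer of $\xi$ is either conjugate to a member of $\mathcal P$, or finite, or finite-by-(infinite cyclic). In the last case its elements of finite order form a finite subgroup. So in every case $I$ and $I^a$ lie in one thin subgroup $T$. But then $T\cap T^a\supseteq I^a\ne1$, a contradiction. ∎

**Lemma 5.** *The groups $G_n$ are admissible for all large $n$.*

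**Proof.** They are hyperbolic and cubulated, and $a\ne1$ in $G_n$ for large $n$.

Suppose that infinitely many $G_n$ have a finite subgroup $S_n$ with $S_n\cap aS_na^{-1}\ne1$. A finite group of isometries of a $\delta$-hyperbolic graph has an orbit whose diameter is bounded in terms of $\delta$. By Lemma 4, after conjugation by powers of $a$, the groups $S_n$ lie in balls of bounded radius about $1$. For large $n$ they lift to finite subgroups of $G$ that are not thin, which is impossible.

Finally, suppose that $G_n$ is virtually cyclic. A thin normal subgroup is trivial, so $G_n$ is infinite cyclic or infinite dihedral, and hence metabelian. This cannot happen for large $n$, because a fixed non-identity element of $G''$ survives in $G_n$. ∎

## 4. Almost invariant measures

Call a subgroup $Q\le G$ *$\varepsilon$-coamenable* if there is a finitely supported probability measure $\mu$ on $Q\backslash G$ such that $\|\mu s-\mu\|_1<\varepsilon$ for $s=a,b$. The group $G$ itself has this property. The property passes to the image of $Q$ in any quotient of $G$. If a finite subgroup has it, then so does the trivial subgroup.

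We say that $Q$ *avoids* an element $d$ of infinite order if $Q$ contains no conjugate of a nontrivial power of $d$.

**Lemma 6.** *Let $Q$ be an $\varepsilon$-coamenable quasiconvex subgroup of a cubulated hyperbolic group $G$, and let $d_1,\dots,d_r\in G$ have infinite order. Then $Q$ contains an $\varepsilon$-coamenable quasiconvex subgroup of $G$ that avoids all the $d_i$.*

**Proof.** Let $\mu$ be a measure as in the definition. Choose representatives $t(\omega)$ of the cosets $\omega\in Q\backslash G$ and write $t(\omega)s=\sigma(\omega,s)\,t(\omega s)$. Let $\Sigma\subseteq Q$ be the finite set of all $\sigma(\omega,s)$ with $\omega\in\operatorname{supp}\mu$ and $s\in\{a,b\}$. If $Q'\le Q$ and $\nu$ is a probability measure on $Q'\backslash Q$, then $\mu'=\sum_\omega\mu(\omega)\,\nu t(\omega)$ satisfies
$$\|\mu's-\mu'\|_1\le\|\mu s-\mu\|_1+\max_{\sigma\in\Sigma}\|\nu\sigma-\nu\|_1 .$$
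So it suffices, given $\eta>0$, to find a quasiconvex $Q'\le Q$ avoiding the $d_i$ and a finitely supported $\nu$ for which the last term is at most $2\eta$.

By Lemma 1, the infinite groups $Q\cap\langle d_i\rangle^g$ fall into finitely many $Q$-conjugacy classes. Let $\langle e_j\rangle$ be representatives. Let $Q$ act properly and cocompactly on a CAT(0) cube complex $C$. After subdivision, the hyperplanes have $Q$-invariant transverse orientations and each $e_j$ has a combinatorial axis [Ha07]. Choose a hyperplane $W_j$ crossing this axis. There is a finite-index subgroup $M\trianglelefteq Q$ such that

- no two hyperplanes in one $M$-orbit cross;
- every hyperplane in $MW_j$ that crosses the axis of $e_j$ belongs to $\langle e_j\rangle W_j$.

Indeed, hyperplane stabilizers are quasiconvex. For the first condition, one separates finitely many elements from each of finitely many hyperplane stabilizers in a finite quotient. For the second, one separates finitely many elements from $\langle e_j\rangle\operatorname{Stab}_Q(W_j)$. Both are possible by assertion 4) of Lemma 1.

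Let $k$ be the number of $M$-orbits of hyperplanes, and fix a vertex $v$. For a vertex $u$, let $f(u)\in\mathbb Z^k$ record the signed numbers of hyperplanes of each orbit crossed on the way from $v$ to $u$. Then
$$f(hu)=f(u)+\varphi(h)\qquad(h\in M)$$
for a homomorphism $\varphi\colon M\to\mathbb Z^k$. By the second condition, $\varphi$ is nonzero on every nontrivial power of $e_j$ lying in $M$. Conjugation by $Q$ permutes the coordinates of $\varphi$. Hence $M_0=\ker\varphi$ avoids all the $d_i$.

Let $C_L$ be the union of the cubes all of whose vertices lie in $f^{-1}([-L,L]^k)$. By the first condition, different directions of a cube change different coordinates of $f$. So $C_L$ is locally convex, and its components are convex. The group $M_0$ acts cocompactly on $C_L$. Therefore the stabilizer in $M_0$ of each component is quasiconvex.

Put $T_L=\{h\in Q\mid hv\in C_L\}$ and $t_L=|M_0\backslash T_L|$. Then $1\le t_L\le|Q:M|(2L+1)^k$. Choose an integer $l\ge1$ that bounds the combinatorial distances from $v$ to $\sigma v$, $\sigma\in\Sigma$. Since $t_L$ grows at most polynomially, $t_{L+l}<(1+\eta)t_L$ for some $L$.

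For a component $K$ of $C_{L+l}$, let $Q_K$ be its stabilizer in $M_0$, and let
$$F_K=Q_K\backslash\{h\in Q\mid hv\in K\}.$$
The set $M_0\backslash T_{L+l}$ is the disjoint union of the $F_K$, taken over representatives of the $M_0$-orbits of components. So for some nonempty $F_K$, the proportion of cosets not contained in $T_L$ is less than $\eta$. If $h\in T_L$ and $\sigma\in\Sigma$, then $hv$ and $h\sigma v$ lie in the same component of $C_{L+l}$. We can therefore take $Q'=Q_K$ and let $\nu$ be the uniform measure on $F_K$. ∎

We want a quotient in which an $\varepsilon$-coamenable subgroup becomes finite. Filling all intersections of its conjugates would create finite subgroups that are not thin. Instead, we alternate fillings with applications of Lemma 6. These applications may increase the sizes of large sets, so we use a colouring to make the process terminate.

Let $Q\le R\le G$, where $Q$ is quasiconvex and $R$ has finite index. The *colour* of a coset $gQ$ is $gR$. Consider the following conditions on finite nonempty subsets of $G/Q$.

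- **(A)** If $c$ is conjugate to $a$ and $\tau\cup c\tau$ is large, then $\tau\cup c\tau$ has more colours than $\tau$.
- **(B$_m$)** No large set has more than $m$ colours.
- **(C$_m$)** If $\tau$ has at least $m$ colours, then $\operatorname{St}\tau$ is thin.

**Lemma 7.** *Let $G$ be admissible and $m\ge1$. If $Q$ is $\varepsilon$-coamenable and satisfies* (A) *and* (B$_m$)*, then some $\varepsilon$-coamenable quasiconvex subgroup $Q'\le Q$ satisfies* (A) *and* (C$_m$)*, with the same $R$.*

**Proof.** Consider the large sets $\tau\subseteq G/Q$ with $m$ colours for which
$$I(\tau)=\operatorname{St}\tau\cap\operatorname{St}a\tau\ne1 .$$
Apply Lemma 4 with $\mathcal P=\varnothing$ to the sets $Z(\tau)$. It shows that, after translation of $\tau$ by a power of $a$, all cosets in $\tau$ meet a fixed ball. So there are finitely many such $\tau$ up to the action of $\langle a\rangle$.

By (A) and (B$_m$), the set $\tau\cup a\tau$ is not large, and hence $I(\tau)$ is finite. Thus the subgroups $\langle u,u^a\rangle$ with $1\ne u\in I(\tau)$ fall into finitely many conjugacy classes. They are not thin, so they are infinite. Choose an element of infinite order in a representative of each class. By Lemma 6, there is an $\varepsilon$-coamenable quasiconvex $Q'\le Q$ avoiding the chosen elements.

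The projection $G/Q'\to G/Q$ preserves colours and takes large sets to large sets. Hence $Q'$ satisfies (A).

Suppose that (C$_m$) fails for $\tau'\subseteq G/Q'$. After translating $\tau'$, we find $u\ne1$ with $u,u^a\in\operatorname{St}\tau'$. In particular, $\tau'$ is large. Its image $\tau\subseteq G/Q$ is large and has exactly $m$ colours, and $u\in I(\tau)$. So $\operatorname{St}\tau'$ contains a conjugate of a chosen element. A nontrivial power of that conjugate fixes a point of $G/Q'$, contrary to the choice of $Q'$. ∎

**Lemma 8.** *Let $G$ be admissible, let $m\ge1$, and let $Q$ satisfy* (A) *and* (C$_m$)*. Let $R_0\le R$ be a finite-index normal subgroup of $G$. Then $G$ has an admissible quotient, with kernel contained in $R_0$, in which the image of $Q$ is quasiconvex and satisfies* (A) *and* (B$_{m-1}$) *with respect to the image of $R$.*

**Proof.** Let $s$ be the greatest size of a large set with at least $m$ colours. If there is no such set, there is nothing to prove. By induction on $s$, it suffices to find an admissible quotient, with kernel in $R_0$, in which the image of $Q$ is quasiconvex, conditions (A) and (C$_m$) still hold, and every large set with at least $m$ colours has fewer than $s$ elements.

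Call a large set *extremal* if it has at least $m$ colours and $s$ elements. There are finitely many $G$-orbits of large sets, because all cosets in a large set pass uniformly close to one vertex of the Cayley graph. Let $\mathcal P$ consist of the groups $\operatorname{St}\tau$, where $\tau$ runs over representatives of the orbits of extremal sets. These groups are infinite and quasiconvex, and they are thin by (C$_m$).

If the stabilizers of two extremal sets have infinite intersection, then the union of these sets is large, so the sets coincide. Hence $\mathcal P$ is almost malnormal. Similarly, if the stabilizer of a point $\omega\in G/Q$ has infinite intersection with $\operatorname{St}\tau$ and $\tau$ is extremal, then $\omega\in\tau$.

By residual finiteness, there is a long sequence of fillings whose kernel in each $P=\operatorname{St}\tau\in\mathcal P$ has finite index and lies in $\dot P\cap G_\tau\cap R_0$. By the previous paragraph, $Q$ is compatible with this sequence. The maps $G/Q\to G_n/Q_n$ preserve colours, since $G/R=G_n/\pi_n(R)$. By Lemmas 2 and 5, we may assume that $G_n$ is admissible and $Q_n$ is quasiconvex. We show that the remaining requirements hold for large $n$, passing to subsequences whenever necessary.

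*Conditions* (A) *and* (C$_m$). Suppose that one of them fails for infinitely many $n$. After a translation, it fails with $c=a$ for some set $\tau_n$. In either case,
$$I_n=\operatorname{St}\tau_n\cap\operatorname{St}a\tau_n\ne1 .$$
Since $G_n$ is admissible, $\tau_n$ is large. By Lemma 4, after translating by powers of $a$, we may assume that $d(1,Z(\tau_n))$ is bounded. By Lemma 3, there is a fixed set $\tau\subseteq G/Q$ with $\tau_n=\pi_n(\tau)$. Every element of $I_n$ preserves $\tau_n\cup a\tau_n$, so, viewed as a vertex, it lies at bounded distance from all $Y_\omega$ with $\omega\in\tau_n\cup a\tau_n$.

Suppose that there are $u_n\in I_n$ with $d(1,u_n)\to\infty$. Then $\tau\cup a\tau$ is large by Lemma 3. Since colours are preserved, the condition that failed for $\tau_n$ also fails for $\tau$, a contradiction.

Otherwise the groups $I_n$ are bounded. In particular they are finite, so the failing condition is (C$_m$). There is a fixed $u\ne1$ with $\pi_n(u)\in I_n$. By assertion 2) of Lemma 2, the element $u$ stabilizes both $\tau$ and $a\tau$. This contradicts (C$_m$) in $G$.

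*Sizes.* Suppose that infinitely many $G_n/Q_n$ contain a large set $\tau_n$ with at least $m$ colours and at least $s$ elements. A geodesic line in $Z(\tau_n)$ cannot stay in one horoball, so after a translation it passes through $1$. Apply Lemma 3 to both halves of this line. We obtain a large set $\tau\subseteq G/Q$, with at least $m$ colours and at least $s$ elements, such that $G_\tau$ has two distinct limit points in $\partial X$. But $\tau$ is extremal, so $G_\tau$ is conjugate into a member of $\mathcal P$ and has only one limit point. ∎

**Lemma 9.** *Let $G$ be admissible, let $G^*\trianglelefteq G$ have finite index, and let $\varepsilon>0$. Then $G$ has an admissible quotient, with kernel contained in $G^*$, in which the trivial subgroup is $\varepsilon$-coamenable.*

**Proof.** By Lemma 6, there is an $\varepsilon$-coamenable quasiconvex subgroup $Q\le G$ avoiding $a$. Only finitely many double cosets $QgQ\ne Q$ have $Q\cap gQg^{-1}$ infinite. Choose a finite-index subgroup $R\ge Q$ missing all of them. Then distinct points of a large set have distinct colours.

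As $Q$ avoids $a$, no conjugate $c$ of $a$ preserves a finite nonempty subset of $G/Q$. So $\tau\cup c\tau$ is always strictly larger than $\tau$, and (A) holds. Condition (B$_m$) holds trivially for $m=|G:R|$.

Let $R_0$ be the normal core of $R\cap G^*$. Apply Lemma 7 and then Lemma 8 for $m=|G:R|,\dots,2,1$, each time replacing $R$ and $R_0$ by their images. We arrive at an admissible quotient, with kernel in $R_0$, containing an $\varepsilon$-coamenable subgroup that satisfies (B$_0$). This condition says that the subgroup is finite. ∎

## 5. Construction of the group $H$ and proof of the main theorem

Put $E_0=F(a,b)\times\langle z\rangle$, where $F(a,b)$ is free and $z$ has order two. Call a quotient $E$ of $E_0$ *good* if $z\ne1$ in $E$ and $E/\langle z\rangle$ is admissible. The group $E_0$ is good. Every good group is hyperbolic and cubulated, and hence residually finite.

**Lemma 10.** *Let $E$ be good, and let $G=E/\langle z\rangle$.*

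1. *For every $\varepsilon>0$, the group $E$ has a good quotient $E'$ such that the trivial subgroup of $E'/\langle z\rangle$ is $\varepsilon$-coamenable.*
2. *If $V\le E$ is non-elementary, then $E$ has a good quotient in which the image of $V$ contains $z$.*
3. *If $x\in E\setminus\langle z\rangle$, then $D(x)$ is non-elementary.*

**Proof.** 1) Choose a finite-index subgroup $E^*\trianglelefteq E$ not containing $z$. It maps isomorphically onto a subgroup $G^*\le G$. The kernel given by Lemma 9 lifts to a subgroup of $E^*$ that is normal in $E$. Factor it out.

2) By assertion 3) of Lemma 1, there is $h\in V$ whose image $g\in G$ has infinite order and lies in a maximal elementary subgroup $P=T\times\langle g\rangle$ containing no conjugate of $a$. The subgroup $P$ is quasiconvex and almost malnormal. For a conjugate $c$ of $a$, the group $P\cap P^c$ is therefore finite, so it lies in $T\cap T^c=1$. Thus $P$ is thin. By Lemma 5, the group $G/\langle\!\langle g^{n!}\rangle\!\rangle$ is admissible for large $n$.

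The preimage $\widetilde P\le E$ of $P$ is also quasiconvex and almost malnormal, and $h^2$ is central in it. So the subgroups $\langle h^{n!}z\rangle\trianglelefteq\widetilde P$, $n\ge2$, define a long sequence of fillings of $E$. By Lemma 2, the element $z$ survives in
$$E'=E/\langle\!\langle h^{n!}z\rangle\!\rangle$$
for large $n$. We have $E'/\langle z\rangle=G/\langle\!\langle g^{n!}\rangle\!\rangle$, and $z=h^{n!}$ in $E'$.

3) We work in $G$. The subgroup $J=\langle x,x^a\rangle$ is not thin, so it is infinite. The group $D(x)$ contains $J$, $J^a$ and $J^b$. If it were virtually cyclic, then both $a$ and $b$ would commensurate the infinite virtually cyclic group $J$. Then $G=\langle a,b\rangle$ would be elementary. ∎

Enumerate all pairs $(x_i,v_i)$, $i\ge1$, where $x_i\in E_0$ and $v_i$ is a nontrivial reduced group word. We construct good quotients
$$E_0\to E_1\to E_2\to\cdots,$$
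obtaining $E_i$ from $E_{i-1}$ in two steps.

- Suppose that $x_i\notin\langle z\rangle$ in $E_{i-1}$. By assertion 3) of Lemma 10, the group $D(x_i)$ contains a non-abelian free subgroup, and hence so does its verbal subgroup $v_i(D(x_i))$. Use assertion 2) to put $z$ into this verbal subgroup. If $x_i\in\langle z\rangle$, skip this step.
- Apply assertion 1) with $\varepsilon=1/i$.

Let $H$ be the direct limit. In every $E_i$, the element $z$ is nontrivial and $a$ has infinite order. The same is therefore true in $H$.

For each $i$, the group $H/\langle z\rangle$ is a quotient of $E_i/\langle z\rangle$. So it carries a finitely supported probability measure that is $1/i$-invariant under the generators $a$ and $b$. By Reiter's criterion, $H/\langle z\rangle$ is amenable, and hence so is $H$.

Let $x\in H\setminus\langle z\rangle$. A preimage of $x$ in $E_0$ stays outside $\langle z\rangle$ at every stage. By construction, $z\in v(D(x))$ for every nontrivial word $v$. This proves the last assertion of the main theorem, and also (1), since the case $x=z$ is obvious. Finally, $z\in D(a)\le\langle a,b\rangle$, so $H=\langle a,b\rangle$. The main theorem is proved. ∎

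## 6. Proof of Theorem 1

Suppose that $H$ is a non-discrete subgroup of a Hausdorff locally compact group $L$. By the Gleason–Yamabe theorem (see [Ta14]), there are an open subgroup $L_1\le L$ and a compact subgroup $K\trianglelefteq L_1$ not containing $z$ such that $L_1/K$ is a Lie group. Replacing $L_1$ by an open subgroup, we may assume that $L_1/K$ is connected.

Since $H$ is not discrete, there is $x\in H\setminus\langle z\rangle$ so close to $1$ that its five conjugates in (1) lie in $L_1$. Consider the image of $D(x)$ in $L_1/K$. Its image under the adjoint representation is a finitely generated amenable linear group, which is virtually solvable by the Tits alternative [Ti72]. The kernel of the adjoint representation is central. So the image of $D(x)$ in $L_1/K$ is virtually solvable, and it satisfies a nontrivial law. The main theorem now gives $z\in K$, a contradiction. ∎
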